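\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\an}{{\operatorname{an}}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{{\rm id}}
\newcommand{\tOm}{\widetilde{\Omega}}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
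\newtheorem{Rem}[subsection]{Remark}
{\theoremstyle{citing}\newtheorem*{custom}{}}
\numberwithin{equation}{section}

\title[Opposite filtrations over Artin rings]{Opposite filtrations and Hodge theory over Artin rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of C.~Lehn on locally trivial deformations of a simple normal crossing variety over an Artin ring: the cohomology carries a mixed Hodge structure over that ring, and pull-back from a smooth proper family has free cokernel on Hodge cohomology. Both follow by splitting the deformed Hodge filtration with a constant filtration taken from the central fiber.
\end{abstract}

\maketitle
\setlength{\parindent}{0em}
\setlength{\parskip}{0.3em}
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{Le12}, Lehn extended Friedman's Hodge theory of simple normal crossing varieties \cite{Fr83} to locally trivial deformations over an Artinian base. He applied it to deformations of Lagrangian subvarieties in \cite{Le11}.

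We give a short proof of his two main results \cite[Thms 4.20, 4.22]{Le12}. Let $R$ be a local Artin $\C$-algebra with residue field $\C$, and let $f:\sY\to S=\Spec R$ be a locally trivial deformation of a proper simple normal crossing variety $Y$. Write $\tOm^\bullet_{\sY/S}$ for the relative de Rham complex modulo the forms supported on the singular locus.

\begin{custom}[Theorem \ref{thm mixed}]
The Hodge and weight filtrations on $R^kf_*\tOm^\bullet_{\sY/S}=H^k(Y^\an,\C)\otimes R$ define a mixed Hodge structure over $R$, and the maps $R^kf_*\tOm^{\geq p}_{\sY/S}\to R^kf_*\tOm^\bullet_{\sY/S}$ are injective.
\end{custom}

The second result comes out in a more precise form than in \cite{Le12}, where freeness of the cokernel is the assertion.

\begin{custom}[Theorem \ref{thm free}]
Let $g:\sX\to S$ be smooth and proper and let $i:\sY\to\sX$ be any $S$-morphism, with central fiber $i_0$. Then $i^*:R^qg_*\Omega^p_{\sX/S}\to R^qf_*\tOm^p_{\sY/S}$ is canonically isomorphic to $i_0^*\otimes\id_R$ for all $p,q$. In particular, its cokernel is free.
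\end{custom}

What one needs is a functorial splitting of the Hodge filtration $F$ over $R$. In \cite{Le12} the base is changed by Weil restriction so that $F$ acquires a complex conjugate. This settles the smooth case, and the singular case is then reached through the weight spectral sequence over $R$.

But a complement to $F$ does not have to move with $F$. The cohomology of the central fiber has a functorial filtration $U$ opposite to its Hodge filtration, and the five lemma shows that $U\otimes R$ is opposite to $F$. The modules $F^p\cap(U_p\otimes R)$ then serve as a Hodge decomposition, for smooth and singular fibers alike. We need no Weil restriction, no weight spectral sequence over $R$ and no lemmas on maps of constant rank. Nor do we use cohomology and base change or Deligne's theorem on degeneration and freeness in families \cite[Thm 5.5]{De68}: over $R$, these conclusions result from the same step. Apart from GAGA, everything we quote concerns the central fiber.

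The ingredients have been used before. The filtration $U$ comes from Deligne's splitting \cite[1.2.11]{De71}, which Lehn also applies on the central fiber. Trivializing Hodge bundles by a flat opposite filtration is a familiar device for variations of Hodge structure, see \cite{De97,FP03}. Lemma \ref{lemma lift} is a form of the argument of Du Bois and Jarraud \cite{DJ74} that topological classes lift to every thickening, and the same induction is carried out for an untruncated de Rham complex in the proof of \cite[Lem 2.4]{BL21}. For a compact K\"ahler manifold, Hodge cohomology over $R$ is trivialized by means of Green's operator in \cite[Lem 2.2]{BM15}. Related constant rank statements for cup products appear in \cite{Zh26}, following Iacono and Manetti. Our contribution is to apply the lifting argument to $U$ and the truncated complexes, which gives both theorems at once.

Section \ref{sec defo} describes the sheaves attached to a locally trivial deformation. Section \ref{sec opposite} contains the splitting argument, and the theorems are deduced in section \ref{sec mhs}.

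\section*{Notations and conventions}

The ring $R$ and $S=\Spec R$ are as above; note that $\dim_\C R<\infty$. For a vector space, a sheaf or a linear map $E$ over $\C$ we put $E_R=E\otimes_\C R$. For a complex $K$ of sheaves of $R$-modules we put $K_0=K\otimes_R\C$. Hypercohomology is written $\HH^k$, and all filtrations are finite.

A \emph{simple normal crossing variety} is a reduced, separated, equidimensional $\C$-scheme of finite type which has smooth irreducible components and is locally isomorphic (formally or, equivalently, analytically) to a union of coordinate hyperplanes.

\section{Locally trivial deformations}\label{sec defo}

Let $Y$ be a proper simple normal crossing variety and let $f:\sY\to S$ be a deformation of $Y$. The two schemes have the same topological space.

\begin{Def}
The deformation is \emph{locally trivial} if $Y$ is covered by open sets on which there is an $R$-algebra isomorphism $\sO_\sY\cong(\sO_Y)_R$ reducing to the identity of $\sO_Y$. We assume this from now on. We let $\tOm^\bullet_{\sY/S}$ be the quotient of $\Omega^\bullet_{\sY/S}$ by the subcomplex of forms whose restriction to $Y^\reg$ is zero.
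\end{Def}

\subsection{Passage to complex spaces}
By the Nullstellensatz, algebraic or analytic, the forms we divide out are those which are locally killed by a power of the ideal of the singular locus. As analytification is flat, it therefore commutes with the formation of $\tOm^p_{\sY/S}$. By GAGA \cite[Exp XII, Thm 4.2]{SGA1}, it does not change the cohomology of coherent sheaves on a proper $\C$-scheme. Filtering by degree, we see that it does not change the hypercohomology of $\tOm^{\geq p}_{\sY/S}$ either. So we work with complex spaces from now on and omit the superscript ``$\an$''. Since $S$ has one point, $R^kf_*$ is just $\HH^k$.

\subsection{Strata}
Let $Y_1,\ldots,Y_N$ be the components of $Y$. Define $\sY_j\subset\sY$ by the ideal of those sections of $\sO_\sY$ whose restriction to the open set $Y_j\cap Y^\reg$ is zero, and put
\[
\sY^n=\coprod_{j_0<\dots<j_n}\sY_{j_0}\cap\dots\cap\sY_{j_n}\qquad(n\geq0).
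\]
For $R=\C$ this gives back $Y_j$, in which $Y_j\cap Y^\reg$ is dense, and the usual smooth proper strata $Y^n$. Sheaves on $\sY^n$ are regarded as sheaves on $Y$ by direct image.

\begin{Lem}\label{lemma local}
The sheaf $\tOm^p_{\sY/S}$ is $R$-flat with reduction $\tOm^p_Y$, and $\sY^n$ is smooth over $S$ with central fiber $Y^n$. With $\delta$ the alternating sum of restrictions, there is an exact sequence
\begin{equation}\label{resolution}
0\to\tOm^p_{\sY/S}\to\Omega^p_{\sY^0/S}\xrightarrow{\ \delta\ }\Omega^p_{\sY^1/S}\xrightarrow{\ \delta\ }\cdots.
\end{equation}
\end{Lem}

\begin{proof}
The claims are local, so let $\sY=Y\times S$. If $E$ is a sheaf of vector spaces, a section of $E_R$ is zero on a given open set exactly when its coordinates in a $\C$-basis of $R$ are. Taking $E=\Omega^p_Y$ and $E=\sO_Y$, we get $\tOm^p_{\sY/S}=(\tOm^p_Y)_R$ and $\sY_j=Y_j\times S$. This proves the first sentence and shows that \eqref{resolution} is obtained from the sequence for $Y$ by tensoring with $R$. Exactness of the latter is a local statement proved in \cite[Prop 1.5]{Fr83}.
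\end{proof}

The local formula $\sY_j=Y_j\times S$ also shows that our strata are those of \cite[4.5, 4.8]{Le12}.

\section{Opposite filtrations}\label{sec opposite}

In this section, a complex is a bounded complex of sheaves on a fixed topological space.

\begin{Lem}\label{lemma lift}
Let $Q$ be a complex of flat $R$-modules. Suppose that for every $k$ we are given a $\C$-linear map $V^k\to\HH^k(Q)$ whose composition with $\HH^k(Q)\to\HH^k(Q_0)$ is bijective. Then $V^k_R\to\HH^k(Q)$ is bijective for every $k$.
\end{Lem}

\begin{proof}
We show by induction on the length that the natural maps $V^k\otimes_\C M\to\HH^k(Q\otimes_RM)$ are bijective for every finitely generated $R$-module $M$. If $M\neq0$, choose an exact sequence $0\to M'\to M\to\C\to0$ and consider the commutative diagram
\[
\xymatrix@C=1.5em@R=1.6em{
0\ar[r]&V^k\otimes_\C M'\ar[r]\ar[d]^\cong&V^k\otimes_\C M\ar[r]\ar[d]&V^k\ar[r]\ar[d]^\cong&0\\
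&\HH^k(Q\otimes_RM')\ar[r]^\alpha&\HH^k(Q\otimes_RM)\ar[r]^(.58)\beta&\HH^k(Q_0).
}
\]
By flatness, the lower row is part of a long exact sequence. The right square shows that $\beta$ is surjective for all $k$. Hence $\alpha$ is injective for all $k$, and the five lemma applies.
\end{proof}

\begin{Def}\label{def admissible}
Let $K$ be a complex of $R$-modules with a decreasing filtration $F$ by subcomplexes, and let $A\to K$ be a morphism from a complex of $\C$-vector spaces. We call $A\to K$ \emph{admissible} if
\begin{enumerate}
\item the terms of all $\Gr_F^pK$ are $R$-flat,
\item $A\to K_0$ is a quasi-isomorphism, and
\item $\HH^k(F^pK_0)\to\HH^k(K_0)$ is injective for all $k,p$.
\end{enumerate}
We then write $H^k=\HH^k(A)=\HH^k(K_0)$ and $F_0^p=\HH^k(F^pK_0)\subset H^k$. An increasing filtration $U$ of $H^k$ is \emph{opposite} to $F_0$ if $H^k=U_{p-1}\oplus F_0^p$ for all $p$.
\end{Def}

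Conditions (2) and (3) involve only the central fiber.

\begin{Prop}\label{prop split}
Let $A\to K$ be admissible and let $U$ be a filtration opposite to $F_0$ on each $H^k$.
\begin{enumerate}
\item The map $H^k_R\to\HH^k(K)$ is bijective. The map $\HH^k(F^pK)\to\HH^k(K)$ is injective, and its image $F^p$ satisfies $F^p\otimes_R\C=F^p_0$ and
\begin{equation}\label{opposite}
H^k_R=(U_{p-1})_R\oplus F^p.
\end{equation}
\item Put $J^p=F^p\cap(U_p)_R$. Then $F^p=\bigoplus_{a\geq p}J^a$, and the projections
\begin{equation}\label{trivialization}
\HH^k(\Gr_F^pK)=F^p/F^{p+1}\longleftarrow J^p\longrightarrow(U_p/U_{p-1})_R
\end{equation}
are isomorphisms.
\end{enumerate}
\end{Prop}

\begin{proof}
The complex $Q=K/F^pK$ has flat terms, and condition (3) in degrees $k$ and $k+1$ gives $\HH^k(Q_0)=H^k/F_0^p$. The subspace $U_{p-1}\subset H^k$ maps isomorphically onto this quotient. By Lemma \ref{lemma lift}, the composition
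\[
(U_{p-1})_R\longrightarrow\HH^k(K)\longrightarrow\HH^k(K/F^pK)
\]
is bijective for all $k$ and $p$. For large $p$ this says that $H^k_R=\HH^k(K)$. For any $p$ it shows that the second arrow is surjective in all degrees. So $\HH^k(F^pK)$ maps isomorphically onto the kernel of that arrow, and this kernel is a complement of $(U_{p-1})_R$. This is \eqref{opposite}. Reducing it, we see that $F^p\otimes_R\C$ is a complement of $U_{p-1}$ in $H^k$. It lies in $F_0^p$ and therefore equals $F_0^p$.

The injectivity just proved gives $\HH^k(\Gr^p_FK)=F^p/F^{p+1}$. Intersecting \eqref{opposite} for $p+1$ with $F^p$, and \eqref{opposite} for $p$ with $(U_p)_R$, we obtain
\[
F^p=J^p\oplus F^{p+1}\qquad\text{and}\qquad(U_p)_R=(U_{p-1})_R\oplus J^p.
\]
This proves (2).
\end{proof}

\section[Mixed Hodge structures]{Mixed Hodge structures for locally trivial deformations}\label{sec mhs}

We keep $f:\sY\to S$ as in section \ref{sec defo}. Whenever $\sX$ occurs, $g:\sX\to S$ is a smooth proper $S$-scheme with central fiber $X$, and $i:\sY\to\sX$ is an $S$-morphism with central fiber $i_0:Y\to X$.

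\subsection{The complexes and their filtrations}\label{subsec complexes}
Let $L$ be the total complex of the double complex $(\Omega^p_{\sY^n/S})_{p,n}$, with differential $d+(-1)^p\delta$. By \eqref{resolution}, $\tOm^\bullet_{\sY/S}\to L$ is a quasi-isomorphism. For an integer $r$, let $L(r)$ be the quotient of $L$ by the subcomplex of terms with $n\geq r$. It contains the complex of constants $A(r)=[\C_{Y^0}\to\dots\to\C_{Y^{r-1}}]$. Both are zero for $r\leq0$. We consider the morphisms
\begin{equation}\label{three}
\C_X\to\Omega^\bullet_{\sX/S},\qquad\C_Y\to\tOm^\bullet_{\sY/S},\qquad A(r)\to L(r),
\end{equation}
where in each target $F^p$ consists of the forms of degree at least $p$. Pull-back of forms gives filtered morphisms
\begin{equation}\label{maps}
i^{-1}\Omega^\bullet_{\sX/S}\longrightarrow\tOm^\bullet_{\sY/S}\longrightarrow L(r).
\end{equation}
They restrict to $i^{-1}\C_X=\C_Y\to A(r)$, and we denote the resulting maps on cohomology by
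\[
H^k(X,\C)\xrightarrow{\ \varphi\ }H^k(Y,\C)\xrightarrow{\ \rho\ }\HH^k(A(r)).
\]

As in \cite[4.19]{Le12}, the \emph{Hodge filtration} on $\HH^k(\tOm^\bullet_{\sY/S})=\HH^k(L)$ is given by the images of the $\HH^k(\tOm^{\geq p}_{\sY/S})$. The step $W_m$ of the \emph{weight filtration} is the image of $\HH^k$ of the subcomplex $n\geq k-m$ of $L$. By the long exact sequence,
\begin{equation}\label{weight}
W_m=\ker\bigl(\HH^k(\tOm^\bullet_{\sY/S})\to\HH^k(L(k-m))\bigr).
\end{equation}

\subsection{Hodge theory of the central fiber}\label{subsec classical}
We use the following classical facts over $\C$.
\begin{enumerate}
\item[(a)] For each $A\to K$ in \eqref{three}, the map $A\to K_0$ is a quasi-isomorphism. This is the Poincar\'e lemma on $X$ and on the $Y^n$, and \cite[Prop 1.5]{Fr83} on $Y$.

\item[(b)] In each case the maps $\HH^k(F^pK_0)\to H^k$ are injective, and their images form the Hodge filtration of a mixed Hodge structure. For $X$ and $Y$ it is the usual one, and the weight filtration of $H^k(Y,\C)$ is \eqref{weight} for $R=\C$. The maps $\varphi$ and $\rho$ are morphisms of mixed Hodge structures.

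\item[(c)] Every mixed Hodge structure $H$ has a decomposition $H=\bigoplus I^{a,b}$ over $\C$ which is preserved by all morphisms, and for which the $p$-th step of the Hodge filtration is $\bigoplus_{a\geq p}I^{a,b}$. See \cite[1.2.11]{De71} or \cite[Lem-Def 3.4]{PS08}.
\end{enumerate}
Fact (b) is Deligne's theorem on mixed Hodge complexes, see \cite[8.1.9]{De74} or \cite[Thm 3.18]{PS08}. It applies to the complexes $L(r)_0$ and the projections between them, because the graded pieces of the filtration by $n$ are the shifted de Rham complexes $\Omega^\bullet_{Y^n}[-n]$ of smooth proper varieties. For large $r$ we have $L(r)_0=L_0$, which is filtered quasi-isomorphic to $\tOm^\bullet_Y$ by \eqref{resolution}. This is the standard construction of the functorial mixed Hodge structure on $H^k(Y,\C)$, see \cite[\S5.3]{PS08}.

By Lemma \ref{lemma local}, (a) and (b), the three morphisms \eqref{three} are admissible. By (c),
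\[
U_p=\bigoplus_{a\leq p}\ \bigoplus_b I^{a,b}
\]
is opposite to $F_0$. So Proposition \ref{prop split} applies and gives $\HH^k(K)=H^k_R=\bigoplus_pJ^p$ in all three cases.

\begin{Lem}\label{lemma natural}
The morphisms \eqref{maps} induce $\varphi_R$ and $\rho_R$ on hypercohomology, and these maps send $J^p$ to $J^p$.
\end{Lem}

\begin{proof}
The induced maps are $R$-linear and restrict to $\varphi$ and $\rho$ on $H^k\subset H^k_R$, so they are $\varphi_R$ and $\rho_R$. They preserve $F^p$ because the morphisms \eqref{maps} are filtered. They preserve $(U_p)_R$ by (b) and (c).
\end{proof}

\begin{Def}[{\cite[Def 3.1]{Le12}}]
Let $V$ be a finite dimensional real vector space. A decreasing filtration $F$ and an increasing filtration $W$ of $V\otimes_\R R$ by $R$-submodules form a \emph{mixed Hodge structure over $R$} on $V$ if every $\Gr_F^p\Gr^W_m$ is free and $(V,F\otimes_R\C,W\otimes_R\C)$ is a mixed Hodge structure. The latter is called the central fiber.
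\end{Def}

\begin{Thm}\label{thm mixed}
Let $f:\sY\to S$ be a locally trivial deformation of a proper simple normal crossing variety $Y$. Then $R^kf_*\tOm^\bullet_{\sY/S}=H^k(Y,\C)_R$, and the filtrations $F$ and $W$ of \ref{subsec complexes} form a mixed Hodge structure over $R$ on $H^k(Y,\R)$ whose central fiber is the usual one. The maps $R^kf_*\tOm^{\geq p}_{\sY/S}\to R^kf_*\tOm^\bullet_{\sY/S}$ are injective.
\end{Thm}

\begin{proof}
The first and last assertions and the equality $F^p\otimes_R\C=F^p_0$ are Proposition \ref{prop split}~(1). By \eqref{weight} and Lemma \ref{lemma natural} with $r=k-m$, we have $W_m=\ker(\rho_R)=(\ker\rho)_R$. Thus $W$ is the usual weight filtration tensored with $R$. This identifies the central fiber and shows that $\Gr^W_m$ is free.

Since $\rho_R$ respects the gradings by the $J^p$, its kernel is graded: $W_m=\bigoplus_pW_m\cap J^p$. Hence
\[
\Gr^W_m=\bigoplus_p\,(W_m\cap J^p)/(W_{m-1}\cap J^p).
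\]
As $F^p=\bigoplus_{a\geq p}J^a$, the $p$-th summand is $\Gr_F^p\Gr_m^W$. It is a direct summand of a finite free module over a local ring, so it is free.
\end{proof}

\begin{Thm}\label{thm free}
Let $f:\sY\to S$ be as in Theorem \ref{thm mixed}, let $g:\sX\to S$ be smooth and proper, and let $i:\sY\to\sX$ be an $S$-morphism. For all $p,q$ there is a commutative diagram
\[
\xymatrix@C=4em@R=1.8em{
R^qg_*\Omega^p_{\sX/S}\ar[r]^{i^*}\ar[d]_\cong&R^qf_*\tOm^p_{\sY/S}\ar[d]^\cong\\
H^q(X,\Omega^p_X)_R\ar[r]^{(i_0^*)_R}&H^q(Y,\tOm^p_Y)_R
}
\]
whose vertical isomorphisms depend only on $\sX$ and on $\sY$ respectively. In particular, $\coker i^*\cong(\coker i_0^*)_R$ is free, that is, $i^*$ has constant rank.
\end{Thm}

\begin{proof}
Put $k=p+q$. The upper row is the map induced on $\HH^k(\Gr^p_F)$ by the first morphism in \eqref{maps}. By Lemma \ref{lemma natural}, the isomorphisms \eqref{trivialization} for $\sX$ and $\sY$ identify it first with $\varphi_R|_{J^p}$ and then with $(\Gr^U_p\varphi)_R$. The same argument for $R=\C$ identifies $\Gr_p^U\varphi$ with $i_0^*:H^q(X,\Omega_X^p)\to H^q(Y,\tOm^p_Y)$.
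\end{proof}

\begin{Rem}
Proposition \ref{prop split} contains the degeneration at $E_1$ of the Hodge spectral sequences of $\sX$ and $\sY$ over $S$ and the freeness of their terms. A base change $R\to R'$ of local Artin $\C$-algebras with residue field $\C$ preserves constants, $F$ and $U$. It is therefore compatible with \eqref{trivialization}, so these terms commute with it. This recovers \cite[Thm 4.13]{Le12} for $\sY$.
\end{Rem}

\subsection{Vista}
The proof of Theorem \ref{thm free} makes no use of the deformed strata or of the weight filtration over $R$. It needs only the flatness of $\tOm^\bullet_{\sY/S}$ and the facts of \ref{subsec classical} for $X$, $Y$ and $\varphi$. Lehn expects analogues of both theorems for arbitrary locally trivial families \cite[4.23]{Le12}. We do not treat these here. To apply section \ref{sec opposite} to them, one would have to supply flat filtered complexes over $R$ which are compatible with the maps in question and whose central fibers compute Deligne's Hodge filtration.

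\begin{thebibliography}{SGA1}

\bibitem[BL21]{BL21} B.~Bakker, C.~Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. \textbf{23} (2021), 949--994.

\bibitem[BM15]{BM15} R.~Bandiera, M.~Manetti, \emph{Algebraic models of local period maps and Yukawa algebras}, arXiv:1506.05753.

\bibitem[De68]{De68} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968), 107--126.

\bibitem[De71]{De71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[De74]{De74} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[De97]{De97} P.~Deligne, \emph{Local behavior of Hodge structures at infinity}, in: Mirror Symmetry II, AMS/IP Stud. Adv. Math. \textbf{1} (1997), 683--699.

\bibitem[DJ74]{DJ74} P.~Du Bois, P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 745--747.

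\bibitem[FP03]{FP03} J.~Fernandez, G.~Pearlstein, \emph{Opposite filtrations, variations of Hodge structure, and Frobenius modules}, arXiv:math/0301342.

\bibitem[Fr83]{Fr83} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. \textbf{118} (1983), 75--114.

\bibitem[Le11]{Le11} C.~Lehn, \emph{Deformations of Lagrangian subvarieties of holomorphic symplectic manifolds}, arXiv:1112.1887.

\bibitem[Le12]{Le12} C.~Lehn, \emph{Normal crossing singularities and Hodge theory over Artin rings}, arXiv:1204.6661.

\bibitem[PS08]{PS08} C.~Peters, J.~Steenbrink, \emph{Mixed Hodge structures}, Ergeb. Math. Grenzgeb. (3) \textbf{52}, Springer, 2008.

\bibitem[SGA1]{SGA1} A.~Grothendieck, M.~Raynaud, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Zh26]{Zh26} R.~Zhang, \emph{The Kuranishi space of joint deformations of Calabi--Yau manifolds and holomorphic vector bundles}, arXiv:2610.08776.

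\end{thebibliography}

\end{document}
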